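\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofclaim}{\noindent{\em Proof of the claim.}}{\hfill$\diamond$\medskip}
\newcommand{\PSPACE}{\textsf{PSPACE}}

\title{The Maker-Breaker $H$-Game is \PSPACE-complete\\ for All but Finitely Many Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $H$-game, Maker and Breaker take turns claiming the edges of an input graph, and Maker wants a copy of the fixed graph $H$. Duch\^ene {\it et al.} found one tree $H$, of order $91$, for which deciding the winner is \PSPACE-complete, and Galliot lowered the order to $45$. We prove that the problem is \PSPACE-complete for all but finitely many trees $H$, even in graphs of bounded degree. This includes every tree of order at least $325$, every tree of diameter at least $11$, every path of order at least $10$, and every star with at least four edges. The star $K_{1,4}$ is as small as a hard tree can be, unless $\textsf{P}=\PSPACE$. We also give a tree of order $8$ whose game is \PSPACE-complete in graphs of diameter $2$.
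\end{abstract}

\section{Introduction}

A \emph{Maker-Breaker game} is given by a finite \emph{board} $X$ and a family $\mathcal F\subseteq 2^X$ of \emph{winning sets}. Starting with Maker, the two players take turns claiming one free element of $X$. Maker wins if she gets a whole winning set, and Breaker wins if he prevents this. These games go back to Erd\H{o}s and Selfridge~\cite{ES}, and their study on edge sets of graphs to Chv\'atal and Erd\H{o}s~\cite{CE}; see~\cite{HKSS} for background. In the \emph{$H$-game}, the board is the edge set of a graph $G$, and the winning sets are the copies of a fixed graph $H$ in $G$. We consider the problem of deciding, given $G$, who wins.

\subsection{Complexity of Maker-Breaker games}

For general games, \PSPACE-completeness was proved for winning sets of size at most $11$ by Schaefer~\cite{Sch}, of size $6$ by Rahman and Watson~\cite{RW}, of size $5$ by Koepke~\cite{Koe}, and of size $4$ by Galliot~\cite{Gal}. Oijid~\cite{Oij} showed that the problem stays hard when every element lies in at most five winning sets. On the other side, Galliot, Gravier, and Sivignon~\cite{GGS} gave a polynomial-time algorithm for winning sets of size at most $3$.

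\subsection{Complexity of the $H$-game}

By~\cite{GGS}, the $H$-game is polynomial-time solvable when $H$ has at most three edges. Faster algorithms are known for $P_4$~\cite{DGM}, for the triangle~\cite{BS}, and for the claw~\cite{Bri}.

Duch\^ene {\it et al.}~\cite{DGM} proved \PSPACE-completeness for two graphs $H$ designed for their reductions. One is a tree of order $91$, for which $G$ may be taken of diameter at most $6$, and the other has order $51$ and size $57$. Galliot~\cite{Gal} observed that his theorem shrinks these to a tree of order $45$ and a graph of order $35$ and size $39$. The authors of~\cite{DGM} asked how small a hard $H$ can be, and they left open the complexity of the games of stars and of longer paths in general graphs.

\subsection{Our contributions}

Our main result, Theorem~\ref{thm:main}, is that the $H$-game is \PSPACE-complete for \emph{every} tree $H$ with at least $325$ vertices, even in graphs of bounded degree. It extends to every forest with such a component.

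The proof combines two reductions. The first handles all trees of diameter at least $11$, and the paths $P_\ell$ with $\ell\ge10$ (Theorem~\ref{thm:long}). The second handles all trees with at least four edges in which three leaves have a common neighbor (Theorem~\ref{thm:leaves}). A large tree of small diameter becomes a tree of the second kind when its leaves are repeatedly pruned, and hardness lifts back through the pruning. In both reductions, the difficulty is that almost nothing is known about $H$, so that gluing gadgets together may create unintended copies of it. We exclude these by bounding the radius of Maker's components in the first case, and by a periodic-point argument in the second.

The second reduction applies to $K_{1,4}$, which by~\cite{GGS} has the least possible size of a hard graph and the least possible order of a hard tree, unless $\textsf{P}=\PSPACE$. A variant improves both parameters in the tree theorem of~\cite{DGM} at once: the order of $H$ drops to $8$ and the diameter of $G$ drops to $2$ (Theorem~\ref{thm:diam}).

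Section~\ref{sec:prelim} contains the tools and Section~\ref{sec:hard} the reductions. Finitely many trees remain unclassified, and we discuss them in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and copies of $H$ need not be induced. The path $P_\ell$ has $\ell$ vertices. The $H$-game is in \PSPACE, as a play lasts at most $|E(G)|$ rounds. We call $H$ \emph{hard} if the $H$-game is \PSPACE-complete in graphs whose maximum degree is bounded by some constant depending on $H$.

An extra element never harms its owner, so we may allow Breaker to pass. Play continues until every element is claimed. A player \emph{pairs} two elements by claiming one as soon as the opponent claims the other. An element is \emph{private} if it lies in exactly one winning set.

A position is \emph{safe} if Breaker wins from it when Maker is to move. A game is \emph{$S$-safe} if the position in which Maker owns $S$, and nothing else is claimed, is safe. An $S$-safe game is $S'$-safe for all $S'\subseteq S$. The \emph{union} of several games has the union of their boards and the union of their families of winning sets.

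\begin{lemma}[Folklore]\label{lem:glue}
Suppose that each game $(X_i,\mathcal F_i)$ is $S_i$-safe and that the sets $X_i\setminus S_i$ are pairwise disjoint. In the union of these games, every position in which Maker owns no element of $\bigcup_i(X_i\setminus S_i)$ is safe.
\end{lemma}

Indeed, Breaker answers each move in $X_i\setminus S_i$ by his strategy for the $i$-th game. We say that this game \emph{concedes} $S_i$ and \emph{defends} $X_i\setminus S_i$.

Some of our games come with designated, pairwise disjoint winning sets of size $2$, called \emph{triggers}. Elements outside the triggers are \emph{ordinary}. A game is \emph{robust} if it is $\{v\}$-safe for every ordinary element $v$. For example, a single winning set of size at least $3$ is robust. Several games \emph{form a tree} if every element lies in at most two of them, all shared elements are ordinary, and joining two games by one edge for each element they share yields a tree. A \emph{ring} consists of the winning sets $\{c_0,c_m\}$ and $\{c_{j-1},c_j,s_j\}$ for $1\le j\le m$, where $m\ge2$ and all the named elements are distinct.

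\begin{lemma}\label{lem:tree}
A union of robust games that form a tree is robust. Every ring is $\emptyset$-safe.
\end{lemma}

\begin{proof}
Given an ordinary element $v$, root the tree at a game containing $v$. This game concedes $v$, and every other game concedes the element it shares with its parent. Lemma~\ref{lem:glue} applies.

In a ring, we may assume by symmetry that Maker does not start with $c_0$. Breaker claims $c_0$. The surviving winning sets have size $3$ and form a tree, so the first statement applies.
\end{proof}

\begin{lemma}\label{lem:trigger}
Consider a position in which all triggers are untouched and some ordinary element is unclaimed. Suppose that Breaker can answer every ordinary move by an ordinary move that leads to a safe position. Then the position is safe.
\end{lemma}

\begin{proof}
A safe position stays safe when Maker claims one element of an untouched trigger and Breaker claims the other, since any other reply loses. Now let Breaker pair the triggers until Maker makes an ordinary move, and then give the assumed answer. The resulting position is obtained from a safe one by exchanges of this kind.
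\end{proof}

We say that a vertex $v$ of $G$ \emph{carries} a rooted tree $T_v$ if a new copy of $T_v$ is attached by identifying its root with $v$, and all its edges belong to Maker from the start. The next lemma removes these pre-claimed edges. It iterates the doubling of pendant edges used in~\cite{DGM}.

\begin{lemma}\label{lem:carry}
Let $H$ be a tree. Suppose that the vertices of $G$ carry rooted trees of bounded size, none of which contains a copy of $H$ avoiding its root. One can construct in polynomial time a graph $G'$, with no pre-claimed edges, in which the $H$-game has the same outcome. If $G$ has bounded degree, then so does $G'$.
\end{lemma}

\begin{proof}
For a rooted tree $T$, define $D(T)$ recursively: for each subtree $T'$ rooted at a child of the root of $T$, the root of $D(T)$ is joined by two \emph{twin} edges to the roots of two copies of $D(T')$. Obtain $G'$ by replacing each $T_v$ with an unclaimed $D(T_v)$.

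The winner of the game in $G$ follows the same strategy on $E(G)$ and pairs twin edges. If Maker does so, she obtains a copy of $T_v$ rooted at each $v$. If Breaker does so, then Maker's component at $v$ within $D(T_v)$ embeds in $T_v$ as a rooted tree. Her other components in $D(T_v)$ embed in $T_v$ minus its root, so they contain no copy of $H$.
\end{proof}

To \emph{prune} a tree is to delete all its leaves simultaneously.

\begin{lemma}\label{lem:prune}
If pruning a tree $H$ gives a hard tree $H'$, then $H$ is hard.
\end{lemma}

\begin{proof}
Let every vertex of $G$ carry a star with $|V(H)|$ leaves, rooted at its center. Every copy of $H'$ claimed in $G$ extends to a copy of $H$. Conversely, the non-leaf vertices of a copy of $H$ all lie in $G$ and span a copy of $H'$. Now apply Lemma~\ref{lem:carry}.
\end{proof}

\section{Hardness Results}\label{sec:hard}

\subsection{An auxiliary game}

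Both of our reductions need every winning set of size $4$ to have a private element. We therefore first prepare a suitable source problem, by simulating a circuit. The main building block is the \emph{switch}, whose winning sets are
\[
\{t_1,t_2\},\qquad \{z,z_1,z_2\},\qquad \{t_1,z_1,w_1,p_1\},\qquad \{t_2,z_2,w_2,p_2\}.
\]
The sets $\{t_1,t_2\}$ of the switches will be our only triggers. A \emph{splitter} with input $z$ and outputs $y_1,y_2$ is a switch together with the sets $\{w_1,g,y_1\}$ and $\{w_2,g,y_2\}$.

We say that Maker can \emph{force} some elements of a gadget if, playing in this gadget, she can either win or reach a position where she owns them, it is her turn again, and all of Breaker's replies were in the gadget. Here it is assumed that she is to move and that only inputs of the gadget have been claimed so far.

\begin{lemma}\label{lem:split}
The switch is robust and $\{w_1,w_2\}$-safe. The splitter is robust, and it is $\{z,y_1,y_2\}$-safe once Breaker owns $g$. If Maker owns the input of a splitter, then she can force both outputs.
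\end{lemma}

\begin{proof}
A switch that concedes $w_1,w_2$ becomes a ring. Hence the switch is $\{w_1,w_2\}$-safe and, by symmetry, $\{p_1,p_2\}$-safe. If it concedes one of $z,z_1,z_2$, then Breaker pairs the other two, as well as $(t_1,t_2)$, $(w_1,p_1)$, and $(w_2,p_2)$. Thus the switch is robust. This also gives the assertion about $g$.

Next, let Maker own an ordinary element $v$ of the splitter.
\begin{itemize}
\item If $v\in\{g,w_1,w_2,y_1,y_2\}$, then the switch concedes $w_1,w_2$, and the union of the other two sets, which is robust, concedes $v$.
\item If $v\in\{z,z_1,z_2\}$, then this winning set concedes $v$. The union of the other five concedes $z_1,z_2$ and becomes a ring.
\item Otherwise, say $v=p_1$. If Maker's next move is not $t_1$, then Breaker claims $t_1$. The surviving sets avoid $p_1$, have size at least $3$, and form a tree, so Lemma~\ref{lem:tree} applies. If her move is $t_1$, then he claims $t_2$ and pairs $(z,z_2)$, $(z_1,w_1)$, $(g,y_1)$, and $(w_2,y_2)$.
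\end{itemize}

Finally, let Maker own $z$ and claim $g$. For each $i\in\{1,2\}$, she threatens to claim $t_i$ and $z_i$, which must be answered by $t_{3-i}$ and $z_{3-i}$, then to claim $w_i$, and to win with $p_i$ or $y_i$. To stop both threats, Breaker must reply in $\{t_1,t_2,z_1,z_2\}$. Maker then claims $y_1$ and $y_2$, which must be answered by $w_1$ and $w_2$.
\end{proof}

We use six kinds of \emph{gates}.
\begin{itemize}
\item An \emph{AND gate} is a set $\{a,b,c,p\}$, with inputs $a,b$ and output $c$.
\item An \emph{OR gate} is a switch, with inputs $w_1,w_2$ and output $z$.
\item A \emph{copy gate} has input $z$ and outputs $o_1,o_2$. It consists of a splitter $\Pi$ with input $z$ and outputs $a,b$, a splitter $\Pi_a$ with input $a$ and outputs $a_1,a_2$, a splitter $\Pi_b$ with input $b$ and outputs $b_1,b_2$, and the sets $\{a_i,b_i,o_i,q_i\}$ for $i=1,2$.
\item A \emph{choice gate} is a set of size $2$ (not a trigger). Both elements are outputs.
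\item A \emph{query gate} has input $k$, outputs $y_1,y_2$, and the sets $\{k,m_1,m_2,p\}$, $\{m_1,g,y_1\}$, and $\{m_2,g,y_2\}$.
\item A \emph{goal gate} is a set $\{a,b,p\}$, with inputs $a,b$ and no output.
\end{itemize}
Truth values on the inputs and outputs of an AND, OR, or copy gate are \emph{correct} if they obey the usual rule. They are correct for a choice gate if both outputs are true, for a query gate if some output is true, and for a goal gate if some input is false.

\begin{lemma}\label{lem:gates}
The gates have the following properties.
\begin{enumerate}
\item[(a)] Given correct values, a gate is safe when it concedes its true inputs and false outputs.
\item[(b)] Every gate other than a choice gate is robust. An AND gate can concede any two elements.
\item[(c)] Maker can force the output of an AND gate from both inputs, the output of an OR gate from either input, both outputs of a copy gate from its input, and some output of a query gate from its input. In a choice gate, she can force whichever output she wants.
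\end{enumerate}
\end{lemma}

\begin{proof}
Everything is immediate for AND, choice, and goal gates. For an OR gate, (a) and (b) follow from Lemma~\ref{lem:split}. If Maker owns $w_1$, say, then she claims $t_1,z_1,z$, and Breaker must answer $t_2,p_1,z_2$.

A query gate that concedes one of $k,p$ and one output becomes a ring. This proves (a), and (b) for $v\in\{k,p\}$. For any other $v$, the set of size $4$ concedes $m_1,m_2$, and the union of the other two concedes $v$. For (c), Maker claims $g$. She threatens to claim $m_1$ and then $m_2$, so Breaker must reply in the gate. Some pair $\{m_i,y_i\}$ is still untouched. She claims $y_i$, and he must answer $m_i$.

For a copy gate, (c) follows from Lemma~\ref{lem:split} and the case of AND gates. The three splitters form a tree, so their union $U$ is robust. If $v$ is an ordinary element of $U$, then $U$ concedes $v$ and the other two sets concede $a_1,b_1,a_2,b_2$. If $v\in\{o_i,q_i\}$, then $U$ concedes $a_i$ and the other two sets concede $v,b_i,a_{3-i},b_{3-i}$. This proves (b), and hence (a) when the input is true.

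It remains to show that the copy gate is $\{o_1,o_2\}$-safe. By Lemma~\ref{lem:trigger}, we need only answer an ordinary move $v$. By symmetry, assume that $v$ is not in $\Pi_a$. Breaker claims the element $g$ of $\Pi_a$, after which $\Pi_a$ can concede $a,a_1,a_2$. The robust games $\Pi$, $\Pi_b$, $\{a_1,b_1,q_1\}$, and $\{a_2,b_2,q_2\}$ form a tree, so their union can concede $v$.
\end{proof}

As in the reductions of~\cite{RW,Koe,Gal}, Breaker will punish a move made out of order by spending one move to stop the simulation.

\begin{lemma}\label{lem:source}
It is \PSPACE-hard to decide the winner of a Maker-Breaker game in which
\begin{enumerate}
\item[(1)] every winning set has size $3$ or $4$;
\item[(2)] every element lies in at most two winning sets, and two winning sets share at most one element;
\item[(3)] every winning set of size $4$ has a private element and meets a winning set of size $3$.
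\end{enumerate}
\end{lemma}

\begin{proof}
We reduce from deciding the truth of $\exists x_1\forall y_1\cdots\exists x_n\forall y_n\,\phi$ with $\phi$ in CNF, which is \PSPACE-complete~\cite{SM}. We view it as a game in which Satisfier sets the $x_j$ and Falsifier sets the $y_j$.

We build an acyclic circuit. Outputs of gates are called \emph{wires}. Each input is identified with its own wire, and the gates are otherwise disjoint. Wires may be left unused. A value that is needed several times is duplicated with copy gates, and the output of every AND gate is first sent through a copy gate.
\begin{itemize}
\item \emph{Block $j$}, for $1\le j\le n$, starts with a choice gate, each of whose outputs enters a copy gate. One output of the first copy gate is named $x_j$, and one output of the second is named $\bar x_j$. Their other outputs enter an OR gate, followed by a copy gate with outputs $d_j,d'_j$.
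\item Two separate chains of AND gates compute $k_j=k_{j-1}\wedge d_j$ and $k'_j=k'_{j-1}\wedge d'_j$, where $k_1=d_1$ and $k'_1=d'_1$. A copy of $k_j$ enters a query gate with outputs named $y_j,\bar y_j$. This query gate, and the gates outside the blocks that compute or duplicate $k_j$ and $k'_j$, have \emph{level} $j$.
\item Each of the $4n$ wires named by a literal enters an AND gate together with a copy of $k_n$. From the outputs of these gates, copy, OR, and AND gates compute $\phi$. The result and the value $k'_n$ enter a goal gate. All these gates have level $n$.
\end{itemize}
Let $\Gamma$ be the union of the gates. Note that no gate outside the blocks is upstream of both inputs of the goal gate.

Suppose that Satisfier wins. Maker treats block $1$, level $1$, block $2$, level $2$, and so on, each in topological order, and applies Lemma~\ref{lem:gates}(c) whenever she owns the required inputs. When she reaches a gate, only its inputs can have been claimed. At choice gates she follows Satisfier's strategy, and she regards the output obtained at a query gate as Falsifier's move. She thus obtains both inputs of the goal gate, and claims its last element.

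Suppose now that Falsifier wins, and fix a winning strategy for him. For $J\subseteq\{1,\dots,n\}$, let $i(J)$ be the least positive integer outside $J$. Call a gate \emph{settled} if it lies in a block indexed by $J$ or has level less than $i(J)$. A \emph{state} consists of $J$ and of values on the outputs of the settled gates such that:
\begin{itemize}
\item for $j\in J$, at most one of the wires $x_j,\bar x_j$ is true;
\item the settled gates outside the blocks have correct values;
\item for $j<i(J)$, exactly one of $y_j,\bar y_j$ is true, namely the one that Falsifier selects against the values of the wires $x_1,\dots,x_j$.
\end{itemize}

\begin{claim}\label{clm:state}
In every state, the union of the unsettled gates is safe when it concedes the true wires coming from settled gates.
\end{claim}

\begin{proofclaim}
We use downward induction on $|J|$. If $|J|=n$, there is nothing to prove. Otherwise, by Lemma~\ref{lem:trigger}, it suffices to answer an ordinary move $v$. Let $Q$ be the first unsettled gate containing $v$ in topological order. In both cases below, a true wire is defended by the gate it leaves, and a false wire by the gate it enters. Thus no element is defended twice.

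\emph{Case 1: $Q$ lies in a block $j\notin J$.} Breaker claims an output of the choice gate of this block, which destroys its winning set. If $Q$ is the choice gate, declare $v$ true and the other output false. If not, declare both outputs of the choice gate false and all outputs of $Q$ true; the inputs of $Q$ will then be false. Evaluate the rest of the block correctly. In either situation, at most one of $x_j,\bar x_j$ is true.

Evaluate the other gates that become settled for $J\cup\{j\}$, using Falsifier's strategy at query gates. If the goal gate is among them, then its values are correct, because Falsifier wins and the circuit for $\phi$ is monotone in the literal wires. We have therefore reached a state. The position is safe by Lemma~\ref{lem:glue}: use Lemma~\ref{lem:gates}(b) for $Q$ if it is not the choice gate, Lemma~\ref{lem:gates}(a) for the other surviving newly settled gates, and the induction hypothesis for the rest.

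\emph{Case 2: $Q$ has level at least $i=i(J)$.} Breaker claims an output of the choice gate of block $i$. Declare both its outputs false, declare all outputs of the other unsettled choice and query gates true, and evaluate the remaining unsettled gates. Then $k_j$ and $k'_j$ are false for all $j\ge i$. Hence $Q$ has only false inputs, or it is an AND gate with at most one true input. By Lemma~\ref{lem:gates}(b), it can concede $v$ and its true inputs.

Now make the outputs of $Q$ true, and re-evaluate the AND, OR, and copy gates downstream of it. Both inputs of the goal gate were false, and at most one has changed. So every surviving unsettled gate other than $Q$ has correct values, and none of them defends $v$. Lemmas~\ref{lem:glue} and~\ref{lem:gates}(a) show that the position is safe.
\end{proofclaim}

Taking $J=\emptyset$ in Claim~\ref{clm:state}, we see that Breaker wins $\Gamma$.

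By inspection, each gate satisfies (2), and each of its inputs and outputs lies in just one of its winning sets. Only a choice gate has two outputs in one winning set, and they enter different gates. Thus $\Gamma$ satisfies (2). It also satisfies (3), since every AND gate is followed by a copy gate.

To obtain (1), add a new element $e$ to each winning set of size $2$, together with the following gadget on new elements:
\[
\{\alpha_1,\alpha_2,\alpha_3\},\quad\{\beta_1,\beta_2,\beta_3\},\quad
\{e,\alpha_1,\beta_1\},\quad\{s,\alpha_2,\beta_2\},\quad\{s,\alpha_3,\beta_3\}.
\]
This preserves (2) and (3). The gadget is $\emptyset$-safe: by symmetry Maker does not start with $\beta_3$, and after Breaker claims $\beta_3$, the surviving sets form a tree. So a win for Breaker is preserved, by Lemma~\ref{lem:glue}.

If Maker owns $e$ and moves next in the gadget, she wins as follows. She claims $s$. By symmetry, Breaker's reply in the gadget is some $\beta_j$. She then claims the two elements $\alpha_i$ with $i\ne j$. The first must be answered by the corresponding $\beta_i$, and the second creates two threats. Hence Maker can begin by forcing all the elements $e$, and a win for her is preserved as well.
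\end{proof}

\subsection{Trees of large diameter}

In the next reduction, each variable is represented by a tree of threats, and Maker's first move in this tree counts as claiming the variable. This idea was used for hypergraphs by Oijid~\cite{Oij}. Here Breaker has the additional task of keeping Maker's components small.

\begin{theorem}\label{thm:long}
Every tree of diameter at least $11$ is hard, and so is $P_\ell$ for every $\ell\ge10$.
\end{theorem}

\begin{proof}
Take a game from Lemma~\ref{lem:source}. As in~\cite{RW}, replace each winning set $F$ of size $3$ by $F\cup\{p\}$ and $F\cup\{p'\}$, with new elements $p,p'$. The outcome is unchanged, since Maker can pair $p$ with $p'$. In the resulting game $\Phi$, each winning set has the form $C=\{x_1,x_2,x_3,p_C\}$, with a designated private element $p_C$. We call $C$ a \emph{clause} and $x_1,x_2,x_3$ its \emph{variables}. Each variable is in at most four clauses.

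Let $H$ be a tree as in the statement, and let $h_0h_1\cdots h_D$ be a longest path of $H$. For $0\le i\le3$, deleting the edge $h_ih_{i+1}$ leaves a tree $H_i$ rooted at $h_i$ and a tree $B_i$ rooted at $h_{i+1}$. For $1\le i\le3$, let $S_i=H_i-V(H_{i-1})$, rooted at $h_i$. By the choice of the path, $H_i$ has height $i$, and so $S_i$ has height at most $i$. We construct $G$ as follows (see Figure~\ref{fig:clause}).
\begin{itemize}
\item For each variable $x$, take an edge $a_x=r_xu_x$. The vertex $r_x$ carries $B_2$, and $u_x$ has \emph{type} $2$.
\item For each clause with variables $x_1,x_2,x_3$, take a vertex $r$ carrying $B_3$, a vertex $t$ of type $3$, vertices $u,u'$ of type $2$, vertices $v_j,w_j$ of type $1$ for $1\le j\le3$, and a vertex $v_4$ carrying $H_1$. The \emph{gadget} of the clause consists of the edges
\begin{gather*}
a=rt,\quad b=tu,\quad b'=tu',\quad g_1=uv_1,\quad g_2=uv_2,\quad g_3=u'v_3,\quad g_4=u'v_4,\\
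e_j=v_jw_j,\quad f_j=w_ju_{x_j}\qquad(1\le j\le3).
\end{gather*}
\item Every vertex of type $i$ carries $S_i$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.9,yscale=0.95,
 n/.style={circle,draw,inner sep=0pt,minimum size=19pt,font=\small},
 l/.style={above,font=\small,inner sep=2pt}]
\node[n] (r) at (0,-2.5) {$r$};
\node[n] (t) at (1,-2.5) {$t$};
\node[n] (u) at (2,-1.5) {$u$};
\node[n] (up) at (2,-3.5) {$u'$};
\foreach \j in {1,2,3,4} {\node[n] (v\j) at (3,-\j) {$v_{\j}$};}
\foreach \j in {1,2,3} {
 \node[n] (w\j) at (4,-\j) {$w_{\j}$};
 \node[n] (x\j) at (5,-\j) {$u_{x_{\j}}$};
 \node[n] (y\j) at (6,-\j) {$r_{x_{\j}}$};
 \draw (v\j)--node[l]{$e_{\j}$}(w\j);
 \draw (w\j)--node[l]{$f_{\j}$}(x\j);
 \draw (x\j)--node[l]{$a_{x_{\j}}$}(y\j);}
\draw (r)--node[l]{$a$}(t);
\draw (t)--node[l]{$b$}(u);
\draw (t)--node[l]{$b'$}(up);
\draw (u)--node[l]{$g_1$}(v1);
\draw (u)--node[l]{$g_2$}(v2);
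\draw (up)--node[l]{$g_3$}(v3);
\draw (up)--node[l]{$g_4$}(v4);
\end{tikzpicture}
\caption{A clause gadget and the edges of its three variables. The carried trees are not drawn.}\label{fig:clause}
\end{figure}

The graph $G$ has bounded degree. By Lemma~\ref{lem:carry}, it suffices to show that Maker wins in $G$, with its carried trees, if and only if she wins $\Phi$. Together with carried edges, each of the following \emph{essential sets} gives a copy of $H$:
\[
\{a_{x_j},f_j,e_j\}\ \ (j=1,2,3),\qquad \{a,b',g_3,e_3\},\qquad\{a,b',g_4\},\qquad
\{a,b,g_j,e_j\}\ \ (j=1,2).
\]

Suppose that Maker wins $\Phi$. She can do so without claiming any $p_C$ before her winning move. Indeed, if $C$ has an unclaimed variable $x$, then claiming $x$ is at least as good as claiming $p_C$, since every winning set containing $p_C$ contains $x$. If Breaker owns a variable of $C$, then $p_C$ is useless.

In $G$, Maker identifies $a_x$ with $x$. She regards Breaker's first move in the gadget of $C$ as claiming $p_C$, and his later moves there as passes. When her strategy finally calls for $p_C$, she owns $a_{x_1},a_{x_2},a_{x_3}$ and the gadget of $C$ is untouched. She claims $e_1,e_2,e_3$, which must be answered by $f_1,f_2,f_3$. She then claims $a$ and pairs $(b,b')$, $(g_1,g_2)$, and $(g_3,g_4)$. This gives her an essential set.

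For the converse, call $\{g_j,e_j,f_j\}$ the $j$-th \emph{link} of its clause, and say that it is a link \emph{at} $x_j$.

\begin{claim}\label{clm:strategy}
If Breaker wins $\Phi$, then he can play in $G$ so that, at the end:
\begin{enumerate}
\item[(i)] Maker owns no essential set;
\item[(ii)] if Maker owns a link at a variable $x$, then in no other link at $x$ does she own both the $e$-edge and the $f$-edge;
\item[(iii)] in no clause gadget does Maker own $b$, $b'$, the third link, and one of the first two links.
\end{enumerate}
\end{claim}

\begin{proofclaim}
Split each clause gadget into its \emph{core} $\{b,g_1,g_2\}$ and three \emph{arms}
\[
\{f_1,e_1\},\qquad\{f_2,e_2\},\qquad\{f_3,e_3,g_3,g_4,b',a\},
\]
which belong to $x_1,x_2,x_3$, respectively. The \emph{region} $R(x)$ consists of $a_x$ and all arms belonging to $x$.

Breaker follows his winning strategy in an imagined play of $\Phi$. He also builds a collection of disjoint pairs of edges, and always answers within these pairs. A set of edges is \emph{blocked} if it contains a pair or one of his edges. As long as $x$ is unclaimed in $\Phi$, no edge of $R(x)$ is paired or owned by Maker.

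Each clause is \emph{open} or \emph{closed}. In a closed clause, both sets $\{a,b,g_j,e_j\}$, $j=1,2$, are blocked. In an open clause $C$, Breaker owns no element of $C$ in $\Phi$, and one edge of the core is called the \emph{key}. There are two possibilities:
\begin{enumerate}
\item[(A)] the key is $b$, and the whole core is unclaimed and unpaired;
\item[(B)] the key is an unclaimed and unpaired edge $g_j$, Maker owns $b$, she owns $x_{3-j}$ in $\Phi$, and $(g_{3-j},e_{3-j})$ is a pair.
\end{enumerate}
Initially, every clause is open and satisfies (A). Whenever Maker is to move, each open clause $C$ has an unclaimed variable, as otherwise she could win $\Phi$ by claiming $p_C$.

Suppose that Maker claims an unpaired edge $m$. Breaker uses the following rules.
\begin{enumerate}
\item If $m\in R(x)$ and $x$ is unclaimed, he imagines that Maker claims $x$, with \emph{entry} $m$.
\item If $m$ is in the core of an open clause and is not the key, then (A) holds. He claims $b$ and closes the clause.
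\item If $m=b$ is the key of an open clause and $x_j$ is unclaimed for some $j\in\{1,2\}$, he pairs $(g_j,e_j)$ and makes $g_{3-j}$ the key. He imagines that Maker claims $x_j$, with entry $e_j$.
\item If $m$ is the key of an open clause and Rule 3 does not apply, then either $x_3$ is unclaimed, or $m=g_j$ and $x_j$ is unclaimed. He claims $a$ or $e_j$, accordingly, and closes the clause.
\item In all other cases he passes.
\end{enumerate}

When Maker claims $x$ in $\Phi$, Breaker creates pairs in $R(x)$. In each arm he pairs $(f_j,e_j)$, and also $(a,b')$ if $j=3$, with the following two exceptions for the arm containing the entry.
\begin{itemize}
\item If the entry is $f_j$ or $e_j$, he pairs the other of these two edges with $a_x$. If $j=3$, he also pairs $(a,b')$, unless he already owns $a$, in which case he pairs $(b',g_3)$.
\item If the entry is $a$ or $b'$, he pairs the other of these two edges with $g_4$, and he pairs $(g_3,e_3)$ and $(f_3,a_x)$.
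\end{itemize}
These pairs are disjoint, avoid the entry, and leave no essential set contained in $R(x)$ unblocked.

He then consults his strategy in $\Phi$. If it claims $p_C$ and $C$ is open, he claims the key of $C$ and closes $C$. If it claims a variable $y$, he claims $a_y$ and treats every clause in which $y$ occurs, say as $x_j$, as follows.
\begin{itemize}
\item If $j=3$, he pairs $(g_3,e_3)$ and $(b',g_4)$. If the clause is open, he pairs $a$ with the key.
\item If $j\le2$ and the clause is closed, he pairs $(f_j,e_j)$.
\item If $j\le2$ and the clause is open, he pairs $(g_j,e_j)$. Under (A), he also pairs $(b,g_{3-j})$. Under (B), the key is $g_j$ since $x_j$ was unclaimed, and $(g_{3-j},e_{3-j})$ is already a pair.
\end{itemize}
All these clauses are now closed, and all links at $y$ and all essential sets contained in $R(y)$ are blocked. If his strategy claims $p_C$ for a closed clause, or has no move left, he passes.

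These rules maintain the stated invariants. At the end, every edge $a_x$ is claimed. Hence every variable is claimed and every clause is closed, which gives (i). A link at $x$ can be unblocked only if Maker claimed $x$ with the $e$-edge or the $f$-edge of that link as the entry. The $e$-edge and the $f$-edge of every other link at $x$ are then paired, which gives (ii).

For (iii), consider how the clause was closed. Either both sets $\{b,g_j,e_j\}$, $j=1,2$, were blocked, or Breaker claimed $x_3$, or he claimed $a$ while $x_3$ was unclaimed. In the last two cases, the pairs created when $x_3$ is claimed block $\{b',g_3,e_3,f_3\}$.
\end{proofclaim}

Let $M$ be Maker's final graph against this strategy, including the carried trees. A cycle of $G$ must use two links at the same variable, so $M$ is a forest by (ii). Let $K$ be a component of $M$.

\begin{claim}\label{clm:rooted}
If $K$ contains a vertex $r_x$ or $r$, then $K$ contains no copy of $H$.
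\end{claim}

\begin{proofclaim}
Let this vertex carry $B_s$, where $s\in\{2,3\}$. By (i), $K$ contains no edge $e_j$ and no vertex $v_4$. So $K$ consists of $B_s$ and of typed vertices with their carried trees, and the types decrease by one at each step away from $B_s$.

As $D\ge9$, the center of $H$, which is a vertex or an edge, lies in $B_s$. Root both $H$ and $K$ at this center. No vertex of $K$ has depth more than $\lfloor D/2\rfloor$, so every path of length $D$ in $K$ has the same center. Any embedding of $H$ in $K$ therefore preserves depths and the descendant relation.

Call a vertex at the depth of $h_i$ \emph{full} if the subtree rooted at it contains $H_i$ with the same root. No vertex of type $i$ in $K$ is full. For $i=1$, this holds because $S_1$ is smaller than $H_1$. For $i>1$, by induction, all its full children lie in its copy of $S_i$, so it has one full child fewer than $h_i$ has in $H$. Consequently, at the depth of $h_s$, the tree $K$ has one full vertex fewer than $H$. An embedding would send full vertices to full vertices, so none exists.
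\end{proofclaim}

\begin{claim}\label{clm:radius}
If $K$ contains no vertex $r_x$ or $r$, then $K$ has radius at most $5$, and at most $4$ if $H$ is a path.
\end{claim}

\begin{proofclaim}
If $K$ contains none of the vertices $t,u,u'$ of any clause, then it has radius at most $3$. Otherwise, fix a clause with such a vertex in $K$.

Consider a path of $K$ that starts at $u$ or $u'$ and avoids $t$. Its length is at most $3$ unless it runs through a whole link. If it does, it reaches some $u_x$ after three edges, and by (ii) it has at most two more. So its length is at most $5$. This settles the case $t\notin K$.

Let $t\in K$. By (iii), at most one of $b,b'$ is the first edge of a path of $K$ from $t$ through a whole link. Say that $b'$ is not; the other case is the same. Then all paths from $t$ that avoid $b$ have length at most $4$. If $b\notin K$ we are done, and otherwise every vertex of $K$ is within distance $5$ of $u$.

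If $H$ is a path, then each $S_i$ is a single vertex, and each of these bounds drops by one.
\end{proofclaim}

The components in Claim~\ref{clm:radius} have smaller diameter than $H$. Together with Claim~\ref{clm:rooted}, this shows that Breaker wins in $G$.
\end{proof}

\subsection{Trees with three leaves at one vertex}

\begin{theorem}\label{thm:leaves}
Let $H$ be a tree with at least four edges in which three leaves have a common neighbor. Then $H$ is hard.
\end{theorem}

\begin{proof}
Let $c$ be adjacent to the leaves $\ell_1,\ell_2,\ell_3$. As $H\ne K_{1,3}$, it has a fourth neighbor $c'$. Take a game $\Gamma$ from Lemma~\ref{lem:source}. For each winning set $F$, take a copy $H_F$ of $H$, and write $c_F$ for its copy of $c$. Assign the elements of $F$ to distinct edges of $H_F$: three go to $c\ell_1,c\ell_2,c\ell_3$ and, if $|F|=4$, a private one goes to $cc'$. Whenever an element lies in two sets $F$ and $F'$, delete the two corresponding leaves, and represent the element by a new edge $c_Fc_{F'}$.

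Let $G$ be formed by the edges representing elements. It is simple by Lemma~\ref{lem:source}(2). The remaining edges form proper subtrees of the copies $H_F$, each meeting $G$ in one vertex, and we let that vertex carry the subtree. By Lemma~\ref{lem:carry}, it suffices to show that this position has the same outcome as $\Gamma$.

If Maker claims a whole set $F$, then she has a copy of $H$ around $c_F$. Suppose that she claims no whole set, and let $M$ be her final graph, including the carried trees. Let $\pi$ send each vertex to the vertex of $H$ of which it is a copy. If $\pi(y)\ne c$, then $\pi$ maps $N_M(y)$ injectively into $N_H(\pi(y))$. If $\pi(y)=c$, then $d_M(y)<d_H(c)$.

Assume that $\psi$ embeds $H$ in $M$, and consider the map $\theta=\pi\circ\psi$ from $V(H)$ to itself. For every vertex $x$,
\[
d_H(x)\le d_M(\psi(x))\le d_H(\theta(x)),
\]
and the second inequality is strict if $\theta(x)=c$.

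Let $x$ be periodic, say $\theta^m(x)=x$ with $m\ge1$. Equality holds throughout along the orbit of $x$, so this orbit avoids $c$. For each $y$ in the orbit, $\theta$ therefore maps $N_H(y)$ bijectively onto $N_H(\theta(y))$. It follows that $\theta^m$ permutes $N_H(x)$, and so every neighbor of $x$ is periodic. A periodic vertex exists because $H$ is finite, and then every vertex is periodic because $H$ is connected. But periodic orbits avoid $c$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:star}
For every $\ell\ge4$, the $K_{1,\ell}$-game is \PSPACE-complete in graphs of maximum degree at most $2\ell-3$.
\end{corollary}

\begin{proof}
After the doubling in Lemma~\ref{lem:carry}, $c_F$ has degree $|F|+2(\ell-|F|)\le2\ell-3$, and all other vertices are leaves.
\end{proof}

For $\ell=4$, the degree bound is sharp. A graph of maximum degree at most $4$ has an orientation in which each vertex of degree $4$ has two outgoing edges, and Breaker wins by pairing them.

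A large graph of bounded diameter has a vertex of large degree, where Maker builds a star at once. To restrict the diameter of $G$, we thus use a slightly larger tree.

\begin{theorem}\label{thm:diam}
Let $H$ be the tree of order $8$ with two adjacent vertices of degree $4$. The $H$-game is \PSPACE-complete in graphs of diameter $2$.
\end{theorem}

\begin{proof}
Take a game $\Gamma$ from Lemma~\ref{lem:source}. The graph $G$ has two non-adjacent vertices $z,z'$, six \emph{spare} vertices adjacent to both, and a vertex $c_F$ for each winning set $F$. The elements are represented as follows.
\begin{itemize}
\item An element shared by $F$ and $F'$ is the edge $c_Fc_{F'}$.
\item If $|F|=4$, then one private element of $F$ is the edge $c_Fz$.
\item Every other private element, of a set $F$, is an edge from $c_F$ to a new vertex, which is also joined to $z$ and $z'$.
\end{itemize}
Finally, if $|F|=3$, add the edges $c_Fz$ and $c_Fz'$. Every vertex other than $z,z'$ is adjacent to $z$. By Lemma~\ref{lem:source}(3), every vertex is within distance $2$ of $z'$. So $G$ has diameter $2$.

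The winner of $\Gamma$ follows the same strategy on the edges representing elements, and pairs $(c_Fz,c_Fz')$ whenever $|F|=3$. If this is Breaker, then only $z$ and $z'$ can reach degree $4$ in Maker's graph, and they are not adjacent. If it is Maker, she also uses pairings to join each of $z,z'$ to three spare vertices. She obtains four edges at some $c_F$, exactly one of which goes to $z$ or $z'$, and this gives a copy of $H$.
\end{proof}

The diameter cannot be lowered further: the outcome in $K_n$ is monotone in $n$, and hence constant for large $n$.

\subsection{All large trees}

\begin{theorem}\label{thm:main}
For every tree $H$ with at least $325$ vertices, the $H$-game is \PSPACE-complete, even in graphs whose maximum degree is bounded by a constant depending on $H$.
\end{theorem}

\begin{proof}
Let $H$ be a tree with at least one edge that is not hard. By Theorem~\ref{thm:long}, its diameter is at most $10$. Root it at a central vertex, so that it has height $h\le5$. The \emph{height} of a vertex is the height of the subtree rooted at it.

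Let $0\le j\le h-2$. Since the root is central, it has two children of height at least $h-2$. Hence pruning $H$ exactly $j$ times leaves precisely the vertices of height at least $j$. Suppose that a vertex has three children of height $j$. After the pruning, it is adjacent to three leaves, and also to its parent or, if it is the root, to a child of height $h-1$. Then $H$ is hard by Theorem~\ref{thm:leaves} and Lemma~\ref{lem:prune}, a contradiction. Likewise, the root has at most three children of height $h-1$, since otherwise $h-1$ prunings leave a star with at least four edges.

By induction on $j$, a vertex of height $j<h$ is the root of a subtree of order at most $1+2\sum_{i<j}3^i=3^j$. Therefore,
\[
|V(H)|\le 1+2\sum_{i<h}3^i+3^{h-1}=3^h+3^{h-1}\le324.\qedhere
\]
\end{proof}

\begin{corollary}
Every forest with a component of order at least $325$ is hard.
\end{corollary}

\begin{proof}
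Let $T$ be a largest component of the forest $H$, and let $m$ components be isomorphic to $T$. Given an instance $G$ of the $T$-game, root each other component $T'$ of $H$ arbitrarily, and add to $G$ a disjoint copy of the tree $D(T')$ from Lemma~\ref{lem:carry}. The winner in $G$ keeps the same strategy and pairs twin edges. If this is Maker, she obtains every component of $H$. If it is Breaker, then Maker has no copy of $T$ in $G$, at most one in each $D(T')$ with $T'\cong T$, and none in the others. She thus has fewer than $m$ copies of $T$.
\end{proof}

\section{Further Work}\label{sec:further}

We have not obtained a complete dichotomy for trees. Each tree with at least four edges that remains unclassified has diameter at most $10$ and order at most $324$, and has no three leaves with a common neighbor. The smallest are $P_5$ and the claw with one edge subdivided, and the open paths are $P_5,\dots,P_9$. Is every tree with at least four edges hard? By Lemma~\ref{lem:prune}, a hardness proof for one small tree also settles all the trees that prune to it.

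It would also be interesting to know whether all but finitely many connected graphs are hard. The periodic-point argument in Theorem~\ref{thm:leaves} only uses that $H$ is connected. What is missing for that reduction is a version of Lemma~\ref{lem:carry} that gives Maker a prescribed graph with cycles and nothing more. Finally, our boards need not be planar, and we do not know which trees remain hard in planar graphs.

\end{document}
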